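\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{problem}[thm]{Problem}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}

\title{The finiteness problem for static equilibria\\ of the charged $N$-body problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the finiteness problem of Hu and Zhou, which asks whether $N$ bodies with given positive masses and given charges have only finitely many static equilibria up to similarity. We show that the answer is negative, already for six bodies in $\R^3$. More precisely, for every $d\ge3$ and $N\ge d+2$, finiteness of the $d$-dimensional equilibria holds for all masses and charges if and only if $N=d+2$. We also prove that the answer is affirmative for four bodies. The case of five or more bodies confined to a plane remains open.
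\end{abstract}

\section{Introduction}

Throughout, a \emph{system} consists of $N\ge3$ bodies with masses $m_i>0$ and charges $e_i\in\R$. The gravitational and electric forces between two bodies add up to an inverse square force with coefficient
$$
\delta_{ij}=m_im_j-e_ie_j,\qquad i\ne j .
$$
We say that $i$ and $j$ \emph{interact} if $\delta_{ij}\ne0$, and we always assume that some pair interacts.

\begin{df}
An \textbf{equilibrium} is an $N$-tuple of distinct points $q_1,\dots,q_N$ of a Euclidean space $\R^k$ such that
\begin{equation}\label{eq}
\sum_{j\ne i}\frac{\delta_{ij}}{r_{ij}^3}\,(q_j-q_i)=0\quad\text{for all }i,\qquad r_{ij}=|q_i-q_j| .
\end{equation}
Its \textbf{dimension} is the dimension of the affine span of the $q_i$.
\end{df}

In other words, bodies placed at rest at these points do not move. Similarities send equilibria to equilibria, and we count equilibria up to similarity. Counting mirror images separately would at most double their number.

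Without charges there are no equilibria, and one studies central configurations instead. Their finiteness in the plane is the sixth problem of S.~Smale \cite{Sm}. With charges, central configurations can form continua, as F.~Alfaro and E.~P\'erez-Chavela showed \cite{AP}. X.~Hu and Q.~Zhou observed that this leaves the static case undecided, and posed the following problem (\cite{HZ}, Question 1.1).

\begin{problem}\label{pb}
Does every system have only finitely many equilibria up to similarity?
\end{problem}

They require two interacting pairs rather than one. This makes no difference, since a system with exactly one interacting pair has no equilibrium.

The problem was solved for $N=3$ in \cite{HZ}, where the equilibrium is shown to be unique when it exists. For $N=4$ the same paper gives sign restrictions and necessary algebraic conditions. For Newtonian central configurations, finiteness was proved for four bodies by M.~Hampton and R.~Moeckel \cite{HM}, for five bodies in the plane outside a set of masses of codimension two by A.~Albouy and V.~Kaloshin \cite{AK}, and in dimension $N-2$ for generic masses by Moeckel \cite{Mo}. G.~Roberts \cite{Ro} found a continuum with one negative mass.

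An equilibrium has dimension at most $N-2$ (Lemma \ref{two}). Our main result solves Problem \ref{pb} in every dimension $d\ge3$.

\begin{thm}\label{main}
Let $d\ge1$ and $N\ge d+2$.
\begin{enumerate}
\item If $N=d+2$, every system of $N$ bodies has at most $2^N$ equilibria of dimension $d$.
\item If $d\ge3$ and $N\ge d+3$, there is a system of $N$ bodies with a continuum of pairwise non-similar equilibria of dimension $d$.
\end{enumerate}
\end{thm}

Taking $d=3$, we obtain:

\begin{cor}
Problem \ref{pb} has a negative answer. Six is the least number of bodies that can have infinitely many non-planar equilibria.
\end{cor}

We complete this by two further statements. The first shows that the families can be large, and the second settles the first value of $N$ left open in \cite{HZ}.

\begin{prop}\label{large}
For every $N\ge7$ there is a system of $N$ bodies with an $(N-6)$-parameter family of pairwise non-similar equilibria in $\R^3$.
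\end{prop}

\begin{thm}\label{four}
Every system of four bodies has only finitely many equilibria.
\end{thm}

The proof of Theorem \ref{main} has two steps. In the first, we use the factorization which O.~Dziobek \cite{Dz} introduced for central configurations. In the static case, after taking cube roots, it turns (\ref{eq}) into quadratic equations without solutions at infinity.

The second step is a construction. We place two bodies on an axis and two rings of bodies around it. The ratios of charge to mass on the two rings are reciprocal, so the rings do not interact and can be turned independently. This is the hinge motion of the ``double banana'' of rigidity theory. Vanishing interactions were already used to produce continua in \cite{AP}. What has to be shown here is that all the forces can be made to vanish while all the masses stay positive.

\begin{rem}
Hu and Zhou write the equations of motion in the plane, but define equilibria in $\R^k$ and do not fix $k$ in their question. We do not decide the problem for $N\ge5$ bodies restricted to a plane or a line. Nor do we know whether a continuum exists when all pairs interact.
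\end{rem}

The plan is as follows. In \S\ref{stress} we introduce the stress matrix and carry out the first step. In \S\ref{axis} we prepare the construction and give a six-body example with integer data. In \S\ref{comp} we prove the remaining statements one by one. All computations can be checked by hand.

Several related finiteness theorems have been announced recently: for planar central configurations of five positive masses \cite{CT,LL}, for planar central configurations of any number of generic masses \cite{GF}, and for the equilibria of a test particle in the field of fixed charges of one sign \cite{EP}. They concern different equations, and we do not use them.

\section{The stress matrix and equilibria of dimension $N-2$}\label{stress}

To distinct points $q_1,\dots,q_N$ we attach the symmetric \emph{stress matrix} $S$ with entries
$$
S_{ij}=\frac{\delta_{ij}}{r_{ij}^3}\quad(i\ne j),\qquad S_{ii}=-\sum_{j\ne i}S_{ij},
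$$
and the space of affine relations
$$
K=\Big\{\alpha\in\R^N:\ \sum_j\alpha_j=0,\ \sum_j\alpha_jq_j=0\Big\}.
$$
If the points span an affine space of dimension $d$, then $\dim K=N-1-d$. Equation (\ref{eq}) says that every row of $S$ lies in $K$.

\begin{lem}\label{two}
If a system has an equilibrium, then every body interacts with at least two others, and the equilibrium has dimension at most $N-2$.
\end{lem}

\noindent\textit{Proof.} Take the scalar product of (\ref{eq}) with $q_i$ and sum over $i$. This gives
\begin{equation}\label{virial}
\sum_{i<j}\frac{\delta_{ij}}{r_{ij}}=0 .
\end{equation}
Put $\lambda_i=e_i/m_i$, so that $\delta_{ij}=m_im_j(1-\lambda_i\lambda_j)$. Suppose that some body, say the first, interacts with no other. Then $\lambda_j=1/\lambda_1$ for all $j\ge2$. Hence the $\delta_{ij}$ with $i,j\ge2$ are positive multiples of the single number $1-\lambda_1^{-2}$. By (\ref{virial}) this number is zero. So no pair interacts, contrary to our assumption.

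A body which interacts with exactly one other feels a non-zero force, so this case is excluded too. Finally, the rows of $S$ are non-zero elements of $K$, whence $d\le N-2$. $\Box$\medskip

\noindent\textbf{Notation.} Let $D$ be the symmetric matrix with $D_{ii}=0$ and $D_{ij}=|\delta_{ij}|^{2/3}$ for $i\ne j$. It depends only on the system.\medskip

\noindent\textit{Proof of Theorem \ref{main}, part 1.} Consider an equilibrium of dimension $N-2$. Then $K$ is a line. Since $S$ is symmetric and non-zero and has its rows in $K$, there is a generator $\alpha$ of $K$ with $S=\pm\alpha\alpha^T$. By Lemma \ref{two} no row of $S$ vanishes, so no $\alpha_i$ vanishes. Let $z_i$ be the real cube root of $\alpha_i$. From $|\delta_{ij}|=|z_iz_j|^3r_{ij}^3$ we get
\begin{equation}\label{dist}
r_{ij}^2=\frac{D_{ij}}{z_i^2z_j^2}.
\end{equation}
Thus the line $\R z$ determines the equilibrium up to similarity, and it suffices to count these lines.

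Since $\alpha\in K$, the number
$$
c=\sum_j\alpha_j|q_i-q_j|^2=\sum_j\alpha_j|q_j|^2
$$
does not depend on $i$. By (\ref{dist}) this means that
\begin{equation}\label{quad}
\sum_jD_{ij}z_j=c\,z_i^2,\qquad i=1,\dots,N .
\end{equation}
We distinguish two cases.

\begin{itemize}
\item Suppose that $c\ne0$. Then $w=cz$ is a non-zero solution of the fixed system
$$
w_i^2=\sum_jD_{ij}w_j,\qquad i=1,\dots,N .
$$
Modulo these equations, a monomial divisible by some $w_i^2$ is congruent to a polynomial of smaller degree. So the quotient of $\C[w_1,\dots,w_N]$ by them is spanned by the $2^N$ squarefree monomials. The system therefore has at most $2^N$ solutions, one of which is $w=0$. This case gives at most $2^N-1$ lines.

\item Suppose that $c=0$, so that $z\in\ker D$. We claim that $\ker D$ is a line. By (\ref{dist}), $D$ has the same rank as the matrix $E=(r_{ij}^2)$. If $\sum\beta_j=0$, then
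\begin{equation}\label{neg}
\beta^TE\beta=-2\Big|\sum_j\beta_jq_j\Big|^2\le0 .
\end{equation}
If $\ker E$ were not contained in the hyperplane $\sum\beta_j=0$, the form $E$ would be negative semidefinite on all of $\R^N$. But it is positive on $(1,\dots,1)$. So $\ker E$ lies in this hyperplane, and (\ref{neg}) shows that $\ker E\subset K$. This proves the claim. Hence $\R z=\ker D$, and this case gives at most one line.
\end{itemize}
Altogether there are at most $2^N$ equilibria of dimension $N-2$. $\Box$

\section{Systems of bodies around an axis}\label{axis}

In this section we state a criterion for the positivity of the masses and introduce rings. We then treat the smallest case explicitly.

\subsection{From vectors to masses and charges}

We equip $\R^2$ with the bilinear form $\langle(X,Y),(X',Y')\rangle=XX'-YY'$.

\begin{lem}\label{half}
Let $p_1,\dots,p_N\in\R^2$, and assume that some linear form is positive on all the $p_i$. Then there are masses $m_i>0$, charges $e_i$ and a constant $\gamma\ne0$ such that $\delta_{ij}=\gamma\langle p_i,p_j\rangle$ for all $i\ne j$.
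\end{lem}

\noindent\textit{Proof.} Write $p_i=(X_i,Y_i)$, and let $\xi X+\eta Y$ be the linear form. After a small perturbation we may assume that $\xi^2\ne\eta^2$. Put
$$
m_i=\xi X_i+\eta Y_i,\qquad e_i=\eta X_i+\xi Y_i .
$$
Then $m_i>0$ and $m_im_j-e_ie_j=(\xi^2-\eta^2)\langle p_i,p_j\rangle$. $\Box$\medskip

Equation (\ref{eq}) is unchanged when all the $\delta_{ij}$ are multiplied by a non-zero constant of either sign. So we may compute forces with $\langle p_i,p_j\rangle$ in place of $\delta_{ij}$.

\subsection{Rings}

\begin{df}
A \textbf{ring} with constant $\sigma>0$ is a finite set $\Omega$ of at least two unit vectors such that
$$
\sum_{u\in\Omega}u=0\qquad\text{and}\qquad
\sum_{u'\in\Omega\setminus\{u\}}\frac{u-u'}{|u-u'|^3}=\sigma u\quad\text{for all }u\in\Omega .
$$
\end{df}

An antipodal pair, a regular polygon and a regular simplex, centred at the origin and with vertices of length one, are rings. Indeed, the second sum lies in the span of $\Omega$ and is fixed by the symmetries of $\Omega$ which fix $u$, so it is a multiple of $u$. Its scalar product with $u$ is positive, and by symmetry it does not depend on $u$. The image of a ring under an orthogonal map is a ring with the same constant.\medskip

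\noindent\textbf{Example.} Let us take two antipodal pairs around an axis of $\R^3$. For $0<\theta<\pi$, consider the following six bodies:
$$
\begin{array}{c|c|c|c}
i&m_i&e_i&q_i\\ \hline
1&1000&125&(0,0,0)\\
2&125&1000&(7,0,0)\\
3,4&1680&1344&(16,0,0)\pm12\,(0,1,0)\\
5,6&1344&1680&(-9,0,0)\pm12\,(0,\cos\theta,\sin\theta)
\end{array}
$$
We have $\delta_{12}=0$, and bodies $3,4$ do not interact with bodies $5,6$. The distances between interacting bodies do not depend on $\theta$:
$$
r_{13}=r_{14}=r_{25}=r_{26}=20,\qquad r_{23}=r_{24}=r_{15}=r_{16}=15,\qquad r_{34}=r_{56}=24 .
$$
The corresponding entries of the stress matrix are
$$
\begin{array}{lll}
S_{13}=S_{14}=189,\quad&S_{23}=S_{24}=-336,\quad&S_{34}=147/2,\\
S_{25}=S_{26}=-189,\quad&S_{15}=S_{16}=336,\quad&S_{56}=-147/2 .
\end{array}
$$
The force on body $3$ is
$$
189\,(-16,-12,0)-336\,(-9,-12,0)+\tfrac{147}{2}\,(0,-24,0)=0 .
$$
Up to an isometry and a sign, the same computation applies to bodies $4$, $5$ and $6$. The forces on bodies $1$ and $2$ are directed along the axis, with components
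$$
2\,(189\cdot16-336\cdot9)=0\qquad\text{and}\qquad 2\,(-336\cdot9+189\cdot16)=0 .
$$
So we have a three-dimensional equilibrium for every $\theta$. Since $r_{12}=7$ and $r_{35}^2=913-288\cos\theta$, no two of them are similar.

\subsection{The strategy for arbitrary $d$ and $N$}

We give the bodies of one ring a vector $(a,0)$ and those of the other a vector $(0,b)$, so that the rings do not interact. The first ring then feels only the first coordinates of the vectors of the two bodies on the axis, and the second ring only their second coordinates. These four coordinates are chosen to hold the rings in equilibrium. One equation remains, the balance along the axis, and it fixes the ratio $a/b$. When the rings have small radius, this equation has a positive solution and Lemma \ref{half} applies.

\section{Computations and proofs}\label{comp}

\begin{enumerate}
\item \textbf{The case $d\ge3$, $N\ge d+3$ (Theorem \ref{main}, part 2).}

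Write $\R^d=\R\times\R^{d-1}$. Let $\Omega\subset\R^{d-1}$ be a regular simplex with $n=d-1\ge2$ vertices. It spans a hyperplane $H$ of $\R^{d-1}$. Let $\Omega'\subset\R^{d-1}$ be a regular polygon with $n'=N-d-1\ge2$ vertices, in any position. A simplex or polygon with two vertices is an antipodal pair. Denote the constants of these two rings by $\sigma$ and $\sigma'$.

For $\rho>0$ put $r=\sqrt{1+\rho^2}$ and $R=\sqrt{4+\rho^2}$. Fix $\rho$ so small that
\begin{equation}\label{small}
R^3>2r^3,\qquad R^3r^3>\frac{n\rho^3}{\sigma},\qquad R^3r^3>\frac{n'\rho^3}{\sigma'} .
\end{equation}
This is possible, as all three inequalities hold at $\rho=0$. Define the positive numbers
$$
\kappa=\Big(R^3r^3-\frac{n\rho^3}{\sigma}\Big)^{-1/2},\qquad
\kappa'=\Big(R^3r^3-\frac{n'\rho^3}{\sigma'}\Big)^{-1/2},
$$
$$
a=\frac{\kappa\rho^3}{\sigma},\qquad b=\frac{\kappa'\rho^3}{\sigma'} .
$$
We take the following $2+n+n'=N$ bodies:
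$$
\begin{array}{c|c|c}
\text{body}&\text{position}&\text{vector }p\\ \hline
P&(0,0)&(\kappa R^3,\,-2\kappa'r^3)\\
P'&(1,0)&(-2\kappa r^3,\,\kappa'R^3)\\
A_u,\ u\in\Omega&(2,\rho u)&(a,0)\\
B_v,\ v\in\Omega'&(-1,\rho v)&(0,b)
\end{array}
$$
The linear form $X/\kappa+Y/\kappa'$ takes the value $R^3-2r^3>0$ on the first two vectors, and is positive on the others. So Lemma \ref{half} provides a system with positive masses. It does not depend on the position of $\Omega'$, and the bodies $A_u$ interact with each other. We now compute the forces.

\begin{itemize}
\item The body $A_u$ is at distance $R$ from $P$ and $r$ from $P'$, and does not interact with any $B_v$. The rest of its ring exerts on it the force $-a^2\sigma\rho^{-2}(0,u)=-a\kappa\,(0,\rho u)$. The total force is
$$
a\kappa\,(-2,-\rho u)-2a\kappa\,(-1,-\rho u)-a\kappa\,(0,\rho u)=0 .
$$
\item The body $B_v$ is at distance $R$ from $P'$ and $r$ from $P$. In the same way, the total force on it is
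$$
-b\kappa'\,(2,-\rho v)+2b\kappa'\,(1,-\rho v)+b\kappa'\,(0,\rho v)=0 .
$$
\item Since $\sum u=\sum v=0$, the force on $P$ is directed along the axis. Its component is
$$
2na\kappa-2n'b\kappa'-2\kappa^2R^3r^3+2\kappa'^2R^3r^3 .
$$
By the definitions of $a$, $b$, $\kappa$ and $\kappa'$, this equals
$$
-2\kappa^2\Big(R^3r^3-\frac{n\rho^3}{\sigma}\Big)+2\kappa'^2\Big(R^3r^3-\frac{n'\rho^3}{\sigma'}\Big)=-2+2=0 .
$$
\item The forces on all the bodies add up to zero, so the force on $P'$ vanishes as well.
\end{itemize}

Thus we have an equilibrium for every position of $\Omega'$. Fix $u\in\Omega$. For any unit vector $v\notin H$, turn $\Omega'$ so that its first vertex is $v$. The equilibrium then has dimension $d$. The distance from $P$ to $P'$ is always $1$, whereas the squared distance $9+\rho^2|u-v|^2$ from $A_u$ to $B_v$ fills an interval as $v$ varies. This gives a continuum of pairwise non-similar equilibria, and completes the proof of Theorem \ref{main}. $\Box$

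\item \textbf{Large families in $\R^3$ (Proposition \ref{large}).}

We use the familiar fact that the field of three collinear charges can vanish on a circle. Let $n=N-3$, and write $\R^3=\R\times\R^2$. We take $n$ bodies of mass $1$ and charge $1$ at the points $(0,4u_i)$, where the $u_i$ are distinct unit vectors with
\begin{equation}\label{polygon}
u_1+\dots+u_n=0 .
\end{equation}
These bodies do not interact with each other. We add a body $Q_0$ of mass $1$ and charge $129$ at the origin, and two bodies $Q_\pm$ of mass $m$ and charge $m-125$ at $(\pm3,0)$. The value of $m$ is chosen below.

Each of the first $n$ bodies has coefficient $\delta=-128$ with $Q_0$, at distance $4$, and coefficient $\delta=125$ with $Q_\pm$, at distance $5$. So the force on it is
$$
-2\,(0,-4u_i)+(3,-4u_i)+(-3,-4u_i)=0 .
$$
By (\ref{polygon}) the forces on $Q_0$ and $Q_\pm$ are directed along the axis. By symmetry the first vanishes, and the other two are opposite. The coefficient of the pair $Q_+,Q_0$ is $16125-128m$, and that of the pair $Q_+,Q_-$ is $250m-15625$. Hence the force on $Q_+$ has component
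$$
-3n-\frac{16125-128m}{9}-\frac{250m-15625}{36}=\frac{262m-48875-108n}{36}.
$$
It vanishes for the positive mass $m=(48875+108n)/262$.

So every solution of (\ref{polygon}) in distinct unit vectors gives an equilibrium of one and the same system. At the regular $n$-gon the map $(u_i)\mapsto\sum u_i$ is a submersion, so the nearby solutions form a manifold of dimension $n-2$. A similarity between two of these equilibria fixes $Q_0$ and $Q_\pm$, and is therefore an orthogonal map of the factor $\R^2$. After fixing $u_1$, we are left with $n-3=N-6$ parameters, and sufficiently close solutions are pairwise non-similar. $\Box$

\item \textbf{Four bodies (Theorem \ref{four}).}

By Lemma \ref{two} and part 1 of Theorem \ref{main}, only the collinear equilibria remain to be counted. We argue by contradiction, and assume that there are infinitely many. If some pair does not interact, we number the bodies so that $\delta_{34}=0$.

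Let $x_i$ be the coordinate of body $i$ on the line, normalized by $x_1=0$ and $x_2=1$. Infinitely many of the equilibria have the bodies in the same order. They satisfy
\begin{equation}\label{line}
\sum_{j\ne i}\frac{c_{ij}}{(x_i-x_j)^2}=0,\qquad i=1,\dots,4,
\end{equation}
with fixed constants $c_{ij}=\pm\delta_{ij}$.

\begin{itemize}
\item First case: $\delta_{34}=0$. For $i=3,4$, equation (\ref{line}) becomes
$$
c_{i1}(x_i-1)^2+c_{i2}x_i^2=0 ,
$$
and $c_{i1}\ne0$ by Lemma \ref{two}. So each of $x_3$, $x_4$ takes at most two values, a contradiction.

\item Second case: all the $c_{ij}$ are non-zero. As in \cite{HM,AK}, we follow a complex curve of solutions and compare dominant terms. The complex solutions $(x_3,x_4)$ of (\ref{line}) with $x_1,\dots,x_4$ distinct form an infinite algebraic set. It contains an irreducible curve $\Gamma$. Let $C$ be the smooth projective model of $\Gamma$.

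Fix a point of $C$, and let $\nu_{ij}$ be the order of $x_i-x_j$ there. No equation (\ref{line}) can have a single term of lowest order. So for each $i$ the maximum of $\nu_{ij}$ over $j\ne i$ is attained at least twice.

Let $\nu=\nu_{ij}$ be the largest of the six orders. There is a third index $k$ with $\nu_{ik}=\nu$. Then $\nu_{jk}\ge\nu$, and so $\nu_{jk}=\nu$. Let $l$ be the fourth index. If one of $\nu_{li},\nu_{lj},\nu_{lk}$ is smaller than $\nu$, the other two are equal to it. Otherwise all three are equal to $\nu$. In both cases
$$
\nu_{ij}+\nu_{kl}=\nu_{ik}+\nu_{jl}=\nu_{jk}+\nu_{il}.
$$
Thus the cross-ratio of $x_1,\dots,x_4$ has neither zeros nor poles on $C$, and is constant.

Fix a point $(t_1,\dots,t_4)$ of $\Gamma$. Every other point of $\Gamma$ is its image under a M\"obius transformation. This transformation fixes $0$ and $1$ and is not the identity, so it is not affine. Hence
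$$
x_i=A+\frac{B}{t-t_i},\qquad B\ne0,
$$
where $t$ is its pole. The pole determines the transformation, so infinitely many values of $t$ occur. Substituting into (\ref{line}) for $i=1$, we obtain
$$
\sum_{j=2}^4\frac{c_{1j}}{(t_1-t_j)^2}\,(t-t_j)^2=0
$$
for infinitely many $t$. The three polynomials $(t-t_j)^2$ are linearly independent, so $c_{12}=c_{13}=c_{14}=0$, a contradiction. $\Box$
\end{itemize}
\end{enumerate}

\begin{rem}
A proof of finiteness for five bodies in the plane would have to use the positivity of the masses. Indeed, in the manner of \cite{Ro}, place two bodies with $(m,e)=(8,4)$ at $\pm q$, two bodies with $(m,e)=(4,8)$ at $\pm q'$, and one body with $(m,e)=(-3,-3)$ at the origin. The two pairs do not interact. Their internal coefficients are $48$ and $-48$, and their coefficients with the central body are $-12$ and $12$. So (\ref{eq}) holds for all $q,q'\in\R^2$ such that the five points are distinct.
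\end{rem}

\end{document}
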